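\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}
\title{An El-Zahar theorem for tournaments and nearly complete oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a union of $t$ disjoint directed cycles on $n$ vertices, $t_3$ of which are triangles. We show that the minimum semidegree that forces $F$ in a tournament on $n$ vertices is
$$\max\{n/4,\ 9t/8,\ (12t-3t_3)/10\}+o(n),$$
provided that at least a constant number of vertices of $F$ are not on triangles. The same holds for oriented graphs in which each vertex has $o(n)$ non-neighbours. In particular, semidegree $(3/8+o(1))n$ forces any prescribed union of cycles on $n-O(1)$ vertices. The constant $3/8$ is already needed for cyclic triangles, which answers a question of Keevash and Sudakov. We also show that semidegree $(9/8+o(1))t$ forces $t$ disjoint cycles in a tournament on any number $n\ge(3+o(1))t$ of vertices, and that $9/8$ is best possible.
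\end{abstract}

\section{Introduction}

The minimum degree that forces a spanning union of cycles in a graph is well understood. Corr\'adi and Hajnal \cite{CH} showed that degree $2n/3$ forces a perfect triangle packing when $3$ divides $n$. Aigner and Brandt \cite{AB} showed that the same bound forces every union of cycles on $n$ vertices. A finer statement was conjectured by El-Zahar \cite{E} and proved for large $n$ by Abbasi \cite{A}: degree $(n+q)/2$ suffices for a union with $q$ odd cycles. Thus the threshold is known for each individual list of cycle lengths.

Much less is known for oriented graphs, where the natural parameter is the {\em minimum semidegree} $\delta^0(G)$, the least indegree or outdegree of a vertex. Keevash, K\"uhn and Osthus \cite{KKO} proved that the threshold for a Hamilton cycle is $\lceil (3n-4)/8\rceil$ for large $n$. Keevash and Sudakov \cite{KS} showed that $(3/8+o(1))n$ also forces any $1$-factor whose cycles are all long, and Lo \cite{Lo} obtained a version for arbitrarily oriented long cycles of equal length.

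For short cycles, the results of \cite{KS} assume that $\delta^0(G)\ge(1/2-c)n$ for a small constant $c$. Then $G$ has a packing of cyclic triangles missing at most $3$ vertices, contains any union of cycles on $n-O(1)$ vertices, and contains certain prescribed $1$-factors. Under the same assumption, Li and Molla \cite{LM} characterised when there is a perfect packing of cyclic triangles, and so confirmed the conjecture of Cuckler and Yuster on regular tournaments for large $n$. Wang, Yan and Zhang \cite{WYZ} found perfect packings of $k$-cycles for each $k\ge4$. Chen, Lu, Wang and Zhang \cite{CLWZ} considered packings of blow-ups of the cyclic triangle.

This assumption makes $G$ both nearly complete and nearly regular. In this paper we keep the first property and determine how much of the second is needed. For tournaments the problem was raised at the end of \cite{KS}, where a lower bound of $n/3$ is noted for the following case.

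\medskip
\nib{Question.} Which minimum semidegree forces a tournament on $n$ vertices to have a packing of cyclic triangles that misses only $o(n)$ vertices?
\medskip

The answer is $(3/8+o(1))n$, by our first result.

\begin{theo}\label{triangles}
(i) For every $\eps>0$ there is $\delta_0$ such that every tournament on $n$ vertices with minimum semidegree at least $\delta\ge\delta_0$ contains $(1-\eps)\min\{8\delta/9,n/3\}$ disjoint cyclic triangles.

(ii) Whenever $n\ge3m$ there is a tournament on $n$ vertices with minimum semidegree at least $3m/2-1$ and at most $4m/3$ disjoint cycles.
\end{theo}

For comparison, Bang-Jensen, Bessy and Thomass\'e \cite{BBT} proved that the minimum {\em outdegree} that forces $t$ disjoint cycles in a tournament is $(3/2+o(1))t$.

Our main result treats arbitrary cycle lengths. Suppose $F$ is a union of $t$ disjoint cycles of lengths $n_1,\dots,n_t\ge3$, of which $t_3$ are triangles. Write $\sigma_j(F)=\sum_i\min\{n_i,j\}$ and
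$$\theta(F)=\max\Big\{\frac{|F|}4,\ \frac38\sigma_3(F),\ \frac3{10}\sigma_4(F)\Big\}
=\max\Big\{\frac{|F|}4,\ \frac{9t}8,\ \frac{12t-3t_3}{10}\Big\}.$$
We call an oriented graph on $n$ vertices {\em $c$-complete} if each vertex has at least $(1-c)n$ neighbours.

\begin{theo}\label{main}
(i) For every $\eps>0$ there are $c>0$, $C$ and $n_0$ with the following property. Let $F$ be a union of disjoint cycles on $n\ge n_0$ vertices, at least $C$ of which are not on triangles. Then every $c$-complete oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge\theta(F)+\eps n$ contains $F$.

(ii) For every union $F$ of disjoint cycles there is a tournament on $|F|$ vertices with minimum semidegree at least $\theta(F)-3$ that does not contain $F$.
\end{theo}

Some restriction on triangles is needed in (i), since there are tournaments with semidegree $(n-3)/2$ and no perfect packing of cyclic triangles \cite{KS}. We record three special cases. For the first, add one more cycle to $F$ to make it spanning, and note that always $\theta(F)\le3|F|/8$.

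\begin{coro}\label{cases}
For every $\eps>0$ there are $c>0$ and $C$ such that the following holds for large $n$. A $c$-complete oriented graph $G$ on $n$ vertices contains

(i) every union of disjoint cycles on at most $n-C$ vertices, if $\delta^0(G)\ge(3/8+\eps)n$;

(ii) every $1$-factor with all lengths at least $4$, if $\delta^0(G)\ge(3/10+\eps)n$;

(iii) every $1$-factor with all lengths at least $5$, if $\delta^0(G)\ge(1/4+\eps)n$.

\noindent The constants $3/8$, $3/10$ and $1/4$ are best possible.
\end{coro}

An oriented graph with semidegree $(1/2-c)n$ is $2c$-complete. So Theorem \ref{main} contains Theorems 1.2 and 1.3 of \cite{KS} and the theorem of \cite{WYZ} on $k$-cycles, and gives the asymptotically optimal semidegree for each $F$. It does not determine the thresholds for oriented graphs that are far from complete. That problem remains open, and we return to it in the last section.

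The paper is organised as follows. Section 2 contains the main new ingredient, an inequality for vertex weights in tournaments, and the proof of Theorem \ref{triangles}. Long cycles are treated in Section 3 and short cycles in Section 4. In Section 5 we construct absorbing sets and prove Theorem \ref{main}. Section 6 contains concluding remarks.

\medskip
\nib{Notation.} Paths and cycles are directed, and `disjoint' means vertex-disjoint. We write $N^+(v)$ and $N^-(v)$ for the outneighbourhood and inneighbourhood of $v$, and $X\to Y$ if all edges from $X$ to $Y$ are present. A tournament is {\em strong} if it is strongly connected. Every tournament has a Hamilton path, and by Moon's theorem \cite{M} each vertex of a strong tournament on $s\ge3$ vertices lies on cycles of all lengths $3,\dots,s$. A tournament with minimum outdegree $r$ has more than $2r$ vertices, so a tournament on $s$ vertices with semidegree above $s/4$ is strong. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$.

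\section{Packing cyclic triangles}

If one vertex of a cyclic triangle is replaced by a tournament on $k-2$ vertices, the result contains a $k$-cycle. Accordingly, we first study fractional packings of cyclic triangles in which one vertex is counted $k-2$ times. We prove the dual inequality, deduce that the fractional packings exist, and then round them.

\subsection{A weight inequality}

Let $T$ be a tournament on $V$ that has a cycle, and let $w:V\to[0,\infty)$. For $k\ge3$ let $W_k$ be the minimum of $(k-2)w_1+w_2+w_3$ over all cyclic triangles, where $w_1\le w_2\le w_3$ are the weights of the three vertices.

\begin{lemma}\label{weight}
If $\delta^0(T)\ge\delta>0$ and some vertex has weight $0$, then $w(V)\ge\frac{2\delta}9(W_3+3W_5)$.
\end{lemma}

\nib{Proof.} Put $a=W_3/3$ and $b=W_5$. A triangle attaining $W_3$ has $w_1\le a$, so $3a\le b\le5a$. We may assume that $a>0$. Fix a vertex $v$ of weight $0$. Let $f^+(\lambda)$ and $f^-(\lambda)$ be the numbers of outneighbours and of inneighbours of $v$ with weight greater than $\lambda$. Then $f=f^++f^-$ is non-increasing and $w(V)=\int_0^\infty f$. Since we will integrate, we ignore the finitely many parameter values for which an argument of $f^\pm$ below equals the weight of a vertex.

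For $0<\lambda<b$ let $S_\lambda$ consist of $v$ and its outneighbours of weight at most $\lambda$. If $x\in S_\lambda$ has an outneighbour $y\in N^-(v)$, then $vxy$ is a cyclic triangle, and so $w(y)\ge b-\lambda$. Hence $T[S_\lambda]$ has minimum outdegree at least
$$r(\lambda)=\delta-f^+(\lambda)-f^-(b-\lambda).$$

If $\lambda<a$ then $S_\lambda$ contains no cyclic triangle, so $T[S_\lambda]$ has a sink and $r(\lambda)\le0$. Adding the same inequality for the reverse of $T$ gives
\begin{equation}\label{first}
f(\lambda)+f(b-\lambda)\ge2\delta\qquad(0<\lambda<a).
\end{equation}

Next put $\mu_0=(b-2a)/3$, so that $0<\mu_0\le a$. For $0<\mu<\mu_0$ let $\lambda=(b-3\mu)/2$, so that $\mu<a<\lambda<b/2$. We claim that $f^+(\mu)-f^+(\lambda)\ge2r(\lambda)$. This is clear if $r(\lambda)\le0$. Otherwise, a terminal strong component $K$ of $T[S_\lambda]$ has more than $2r(\lambda)$ vertices, and each of them lies on a cyclic triangle in $K$. Any such triangle has $3w_1\ge b-2\lambda=3\mu$. So $K$ consists of outneighbours of $v$ with weights in $[\mu,\lambda]$, which proves the claim. The claim says that $f^+(\mu)+f^+(\lambda)+2f^-(b-\lambda)\ge2\delta$. Adding the reversed inequality again, we obtain
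\begin{equation}\label{second}
f(\mu)+f\Big(\frac{b-3\mu}2\Big)+2f\Big(\frac{b+3\mu}2\Big)\ge4\delta\qquad(0<\mu<\mu_0).
\end{equation}

Integrate (\ref{second}) over $(0,\mu_0)$ and (\ref{first}) over $(\mu_0,a)$, and add:
$$\int_0^af+\frac23\int_a^{b/2}f+\frac43\int_{b/2}^{b-a}f+\int_{b-a}^{b-\mu_0}f\ \ge\ 2\delta(a+\mu_0)=\frac{2\delta}3(a+b).$$
The second and third intervals have equal length and $f$ is non-increasing, so these two terms sum to at most $\int_a^{b-a}f$. The left side is therefore at most $w(V)$. \qed

\subsection{Fractional packings}

A {\em rooted triangle} $(u;x,y)$ is a cyclic triangle $u\to x\to y\to u$ with a distinguished vertex $u$. Suppose that $\phi_3,\dots,\phi_M$ are non-negative functions on rooted triangles. The {\em load} of a vertex is defined by letting each value $\phi_k(u;x,y)$ contribute $k-2$ times at $u$ and once at each of $x$ and $y$.

\begin{lemma}\label{frac}
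Let $T$ be a tournament on $s$ vertices with $\delta^0(T)\ge\delta>0$. Given reals $t_3,\dots,t_M\ge0$, put $\sigma_j=\sum_k\min\{k,j\}t_k$ and $\sigma=\sum_kkt_k$. Suppose that
$$\sigma_3\le8\delta/3,\qquad\sigma_4\le10\delta/3,\qquad\sigma\le\min\{4\delta,s\}.$$
Then there are $\phi_3,\dots,\phi_M$ such that $\phi_k$ has sum $t_k$ and every load is at most $1$.
\end{lemma}

\nib{Proof.} By linear programming duality it suffices to show that $\sum_kt_kW_k\le w(V)$ for every $w\ge0$. Subtracting a constant $\mu\ge0$ from all weights lowers the left side by $\mu\sigma$ and the right side by $\mu s\ge\mu\sigma$. So we may assume that the least weight is $0$.

Put $d_3=W_3/3$ and $d_j=W_j-W_{j-1}$ for $j\ge4$. As $W_k$ is a minimum of non-decreasing affine functions of $k$, we have $d_4\ge d_5\ge\dots\ge0$. A triangle attaining $W_3$ shows that $d_4\le d_3$. Hence
\begin{align*}
\sum_kt_kW_k&=d_3\sigma_3+\sum_{j\ge4}d_j(\sigma_j-\sigma_{j-1})
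\le(d_3-d_4)\sigma_3+(d_4-d_5)\sigma_4+d_5\sigma\\
&\le\frac\delta3(8d_3+2d_4+2d_5)=\frac{2\delta}9(W_3+3W_5),
\end{align*}
and Lemma \ref{weight} completes the proof. \qed

\subsection{The nibble}

A {\em fractional matching} in a hypergraph is a non-negative weighting of the edges such that the edges through any vertex have total weight at most $1$. The {\em load of a pair} of vertices is the total weight of the edges containing both. We use Kahn's form \cite{K} of the Frankl--R\"odl--Pippenger theorem.

\begin{theo}\label{kahn}
For all $M$ and $\zeta>0$ there is $\alpha>0$ such that the following holds. If a hypergraph with edges of size at most $M$ has a fractional matching of total weight $\tau$ in which every pair has load at most $\alpha$, then it has a matching of size at least $(1-\zeta)\tau$.
\end{theo}

To make the loads of pairs small we average over random subsets, as in \cite{AFHRRS}. The Chernoff bounds that we use for binomial and hypergeometric variables can be found in \cite{JLR}.

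\subsection{Proof of Theorem \ref{triangles}}

(i) Let $T$ be the tournament. Choose $1/\delta_0\ll1/K\ll\zeta\ll\eps$, and put $p=K/\delta$ and $t=\min\{8\delta/9,n/3\}$. Let $S$ contain each vertex independently with probability $p$. The $i$th smallest outdegree in $T$ is at least $\max\{\delta,(i-1)/2\}$. So the probability that some vertex of $S$ has fewer than $(1-\zeta)K$ outneighbours in $S$ is at most
$$\sum_vp\,e^{-\zeta^2p|N^+(v)|/2}\le(3K+8/\zeta^2)e^{-\zeta^2K/2}.$$
The same bound holds for inneighbours, and $pn\ge2K$. Thus with probability at least $1-\zeta$ we have $\delta^0(T[S])\ge(1-\zeta)K$ and $|S|\ge(1-\zeta)pn$.

In this event let $\phi^S$ be given by Lemma \ref{frac} with $M=3$ and $t_3=(1-\zeta)pt$. Otherwise let $\phi^S=0$. Then $p^{-1}\mb E\phi^S$ defines a fractional matching of cyclic triangles of total weight at least $(1-\zeta)^2t$, in which every pair has load at most $p$. The result follows from Theorem \ref{kahn}.

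(ii) Take disjoint sets $A,B,D$ of size $m$ and $Z$ of size $n-3m$, and split $D$ as evenly as possible into $D_1$ and $D_2$. Put a transitive tournament on $Z$ and a tournament of semidegree $\lfloor(m-1)/2\rfloor$ on each of $A,B,D$. Complete the tournament $T_{m,n}$ by
$$A\to B\to D\to A,\qquad A\cup D_1\to Z\to B\cup D_2.$$
Then $\delta^0(T_{m,n})\ge3m/2-1$.

For $j\ge3$ give weight $0$ to the vertices of $Z$, weight $1$ to those of $A\cup B$, and weight $j-1$ to those of $D$. A cycle avoiding $Z$ has weight at least its length. A cycle meeting $Z$ must meet $D$. It also has a second vertex outside $Z$, since $Z$ together with one vertex of $D$ is transitive. So it has weight at least $j$. Therefore every union $F$ of disjoint cycles in $T_{m,n}$ satisfies
\begin{equation}\label{barrier}
\sigma_j(F)\le(j+1)m.
\end{equation}
The case $j=3$ proves (ii). \qed

\section{Long cycles}

In this section we show that long cycles can cover whichever vertices the short cycles leave behind. We start with a connecting lemma.

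\begin{lemma}\label{connect}
For every $\eps>0$ there is $\ell$ such that the following holds. Suppose $G$ is an oriented graph on $n$ vertices with $\delta^0(G)\ge(1/4+\eps)n$, and $U$ is a set of at most $\eps n/2$ vertices. Then for any distinct $x,y$ there is a path from $x$ to $y$ with at most $\ell$ edges and no internal vertex in $U$.
\end{lemma}

\nib{Proof.} Delete $U\sm\{x,y\}$, and let $B_j$ be the set of vertices reachable from $x$ in at most $j$ steps. Some vertex of $B_j$ has at most $|B_j|/2$ outneighbours in $B_j$, so $|B_{j+1}|\ge|B_j|/2+(1/4+\eps/2)n$. Hence $|B_j|\ge(1-2^{-j})(1/2+\eps)n$, which exceeds $n/2$ for some $j=j(\eps)$. Likewise more than $n/2$ vertices reach $y$ in at most $j$ steps. \qed

\begin{lemma}\label{long}
Suppose $1/n\ll c\ll1/M\ll\gamma\ll\eps$. Let $G$ be a $c$-complete oriented graph on $n$ vertices with $\delta^0(G)\ge(1/4+\eps)n$. Let $H$ be a union of disjoint cycles, each longer than $M$.

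(i) If $|H|<\gamma n$ then $G$ contains $H$.

(ii) If $\gamma n\le|H|\le n$ then there is a set $A$ of at most $\gamma n/2$ vertices such that $G[B]$ contains $H$ whenever $A\sub B$ and $|B|=|H|$.
\end{lemma}

\nib{Proof.} Divide the cycles of $H$ into paths with between $M$ and $2M$ vertices, which we call {\em segments}. Their number $m$ lies between $|H|/2M$ and $|H|/M$. Choose $s$ with $1/M\ll1/s\ll\gamma$.

A vertex {\em fits} a sequence of $2s$ distinct vertices if it has an inneighbour in the first half of the sequence and an outneighbour in the second half. A given vertex fails to fit a uniformly random sequence with probability at most $q=2(3/4)^s$. By Markov's inequality, at least half of all sequences are {\em good}, meaning that at most $\gamma n/10$ vertices fail to fit them.

For each segment in turn, choose a uniformly random good sequence disjoint from the earlier ones. At most $2sn/M$ vertices are used, so at least a quarter of all sequences are available at each step. Thus a given vertex fails to fit the next sequence with conditional probability at most $4q<1/100$. In case (ii), $m$ is linear in $n$, so by the Chernoff bound we may assume that every vertex fits all but at most $m/40$ of the chosen sequences.

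For each cycle of $H$, concatenate the sequences of its segments and use Lemma \ref{connect} to join consecutive vertices cyclically. We obtain disjoint cycles on a set $A$ of at most $2s\ell m\le\gamma n/2$ vertices. These cycles split into paths $P_1,\dots,P_m$, where $P_j$ contains the $j$th sequence in order and has at most $2s\ell\le M/2$ vertices. Give $P_j$ as many {\em places} as the number of further vertices it needs to reach the size of the $j$th segment.

We will assign vertices outside $A$ to places. Say that $v$ is {\em blocked} at $P_j$ if it does not fit the $j$th sequence, or if it is not adjacent to some other vertex that lies on $P_j$ or is assigned to $P_j$. An assignment is {\em valid} if no vertex is blocked at the path to which it is assigned. It suffices to fill all places validly. Indeed, suppose $v$ is adjacent to every vertex of a path and has an inneighbour on it before an outneighbour. Then $v$ can be inserted between two consecutive vertices. This preserves the ends and the order of the path, so we can insert the assigned vertices one at a time.

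At most $\gamma n/10+2Mcn\le\gamma n/5$ vertices are blocked at any one path. So in case (i) we can fill the places greedily.

In case (ii) let $U=B\sm A$. Then $|U|$ is the number of places, and $|U|\ge|H|/2\ge\max\{\gamma n/2,Mm/2\}$. Take a valid assignment of as many vertices of $U$ as possible. Suppose that $v\in U$ is unassigned, and let $P_j$ have a free place. The vertex $v$ is blocked at no more than $m/40+cn\le m/20$ paths, and these have at most $|U|/5$ places in total. By maximality all other paths are full, so they hold at least $4|U|/5$ assigned vertices. At most $2|U|/5$ vertices are blocked at $P_j$, so one of these assigned vertices, say $u$, is not. Moving $u$ to $P_j$ and giving its old place to $v$ produces a larger valid assignment, a contradiction. \qed

\section{Short cycles}

Here we embed cycles of bounded length when a small proportion of the vertices may be left uncovered. We use the following observation.

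\begin{lemma}\label{sample}
Suppose $1/n\ll c\ll1/s\ll\zeta,\eps$, and $G$ is a $c$-complete oriented graph on $n$ vertices with $\delta^0(G)\ge(\alpha+\eps)n$. Then with probability at least $1-\zeta$ a uniformly random set of $s$ vertices induces a tournament with semidegree greater than $\alpha s$.
\end{lemma}

\nib{Proof.} The set contains a non-adjacent pair with probability at most $cs^2$. By the hypergeometric Chernoff bound, the degree condition fails with probability at most $2se^{-\Omega(\eps^2s)}$. \qed

\begin{lemma}\label{short}
Suppose $1/n\ll c\ll\xi,1/M$. Let $H$ be a union of disjoint cycles of lengths at most $M$ with $|H|\le(1-\xi)n$. Then every $c$-complete oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge\theta(H)+\xi n$ contains $H$.
\end{lemma}

\nib{Proof.} Choose $c\ll1/s\ll\zeta\ll\xi,1/M$. Put $h=\lfloor\xi n/M^2\rfloor$, and for $3\le k\le M$ let $t_k$ be $h$ plus the number of $k$-cycles of $H$. The extra cycles have at most $\xi n$ vertices in total. So the $t_k$ satisfy the inequalities of Lemma \ref{frac} with $\delta=\theta(H)+3\xi n/8$ and with $n$ in place of $s$.

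Let $S$ be a random set of $s$ vertices. By Lemma \ref{sample}, with probability at least $1-\zeta$ we can apply Lemma \ref{frac} to $G[S]$ with the numbers $t_ks/n$ and $\delta s/n$. Call the resulting functions $\phi_k^S$, and put $\phi_k^S=0$ for other $S$. Let $\phi_k=(n/s)\mb E\phi_k^S$. Then every load is at most $1$, the sum of $\phi_k$ lies between $(1-\zeta)t_k$ and $t_k$, and each value of $\phi_k$ is at most $s^2/n^2$.

Next we turn rooted triangles into cycles. For an edge $xy$ put $\Phi_k(xy)=\sum_u\phi_k(u;x,y)$, which is at most $s^2/n$. Discard the edges with $\Phi_k(xy)<\zeta/n$. For each remaining edge choose $u_1,\dots,u_{k-2}$ independently, each equal to $u$ with probability $\phi_k(u;x,y)/\Phi_k(xy)\le s^2/(\zeta n)$. Give the tuple $(u_1,\dots,u_{k-2},x,y)$ a weight equal to its probability times $\Phi_k(xy)$. This does not increase any load.

Discard the tuples in which two of the $u_i$ are equal or non-adjacent. These have probability at most $M^2cs^2/\zeta\le\zeta$. Every remaining tuple spans a $k$-cycle, formed by the edge $xy$ and a Hamilton path of the tournament on the $u_i$. We now have a fractional matching of cycles in which the $k$-cycles have total weight between $t_k-3\zeta n$ and $t_k$. Each tuple has weight $O(n^{1-k})$, so every pair has load $O(1/n)$.

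To control the lengths, introduce $t_k$ new vertices for each $k$. Replace each $k$-cycle by the $t_k$ sets obtained by adding one of these vertices, dividing its weight equally among them. The result is a fractional matching, and since $t_k\ge h$ every pair still has load $O(1/n)$. Theorem \ref{kahn} gives at least $\sum_kt_k-h$ disjoint cycles, of which at most $t_k$ have length $k$. So for every $k$ at least $t_k-h$ have length $k$, as required. \qed

\section{Covering by prescribed cycles}

We cover the last vertices by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Following ideas of Han \cite{Han} and Lang \cite{La}, we obtain our absorbing sets from lattice identities, realised in blow-ups of small random subsets.

\subsection{Blow-ups and lattices}

Suppose the vertices of $G$ are coloured, $S\sub V(G)$ induces a tournament, and $z\in\mb Z_{\ge0}^S$. A {\em $z$-copy of $S$} is a set $A$ that induces a tournament and has a partition into classes $A_u$, $u\in S$, with the following properties: $|A_u|=z_u$, all vertices of $A_u$ have the colour of $u$, and $A_u\to A_v$ whenever $u\to v$.

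\begin{lemma}\label{blow}
Suppose $1/n\ll c\ll\beta\ll1/a,1/s,1/r$. Let $G$ be a $c$-complete oriented graph on $n$ vertices, coloured with $r$ colours. Suppose that at least half of the $s$-sets $S$ induce a tournament and are given a vector $z(S)\in\mb Z_{\ge0}^S$ with sum $a$. Then at least $\beta n^a$ sets are $z(S)$-copies of some such $S$.
\end{lemma}

\nib{Proof.} Order each $S$ arbitrarily. Then $\Omega(n^s)$ of the resulting sequences agree in their orientation, colours and vector $z$, where implicit constants depend only on $a,s,r$. By supersaturation for complete $s$-partite $s$-graphs \cite{ES}, there are $\Omega(n^{sa})$ choices of disjoint $a$-sets $B_1,\dots,B_s$ all of whose transversals are such sequences. For only $O(cn^{sa})$ choices does some $B_i$ contain a non-adjacent pair. Every other choice contains a $z$-copy, and each $a$-set lies in $O(n^{sa-a})$ choices. \qed

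\medskip
Let $S$ be a tournament, and write $e_u$ for the unit vectors of $\mb Z^S$. A {\em $k$-pattern} is a vector in $\mb Z_{\ge0}^S$ with sum $k$ whose support is a cyclic triangle. If $z$ is a $k$-pattern then a $z$-copy is strong, and so spans a $k$-cycle. Hence, if $z$ is a sum of $k$-patterns, a $z$-copy has a perfect packing of $k$-cycles. Let $\Lambda_k(S)$ be the group generated by the $k$-patterns.

\begin{lemma}\label{lattice}
Let $S$ be a strong tournament on $s\ge3$ vertices.

(i) The pairs of vertices that lie in a cyclic triangle form a connected graph on $S$.

(ii) If $k\ge4$ then $\Lambda_k(S)$ contains every integer vector whose sum is divisible by $k$.

(iii) If $\delta^0(S)>3s/8$ then $q\mb Z^S\sub\Lambda_3(S)$ for some positive integer $q=q(s)$.
\end{lemma}

\nib{Proof.} By Moon's theorem, if $s>3$ then $S-v$ is strong for some $v$, and $v$ lies on a cyclic triangle. So (i) follows by induction.

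If $k\ge4$ and $u,v$ lie in a cyclic triangle, then $e_u-e_v$ is the difference of the patterns $(2,k-3,1)$ and $(1,k-2,1)$ on that triangle. So (ii) follows from (i).

For (iii) it suffices to show that $\Lambda_3(S)$ has full rank. If not, some non-zero $w\in\mb R^S$ has sum $0$ on every cyclic triangle. We may assume that $w(S)\le0$, so the least value of $w$ is $-\mu$ for some $\mu>0$. For the weights $w+\mu$ we have $W_5\ge W_3=3\mu$. Lemma \ref{weight} now gives $\mu s\ge w(S)+\mu s\ge8\mu\delta^0(S)/3$, a contradiction. \qed

\subsection{The absorbing structure}

A vertex $v\notin S$ is {\em mixed} for $S$ if it is adjacent to all of $S$ and has both an inneighbour and an outneighbour in $S$. If $S$ induces a strong tournament then so does $S\cup\{v\}$, and so $v$ lies on a cyclic triangle $vx_vy_v$ with $x_v,y_v\in S$. When $G$ is $c$-complete and $\delta^0(G)\ge n/4$, a given vertex fails to be mixed for a random $s$-set with probability at most $2(3/4)^s+cs$.

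The {\em $Q$-colouring} of $G$ gives one colour to the set $Q$, and colours every other vertex according to its inneighbourhood and outneighbourhood in $Q$.

\begin{lemma}\label{absk}
Suppose $k\ge4$ divides $a$ and $1/n\ll c\ll\beta\ll1/a\ll\eps,1/k$. Let $G$ be a $c$-complete oriented graph on $n$ vertices with $\delta^0(G)\ge(1/4+\eps)n$. Then for each $k$-set $Q$ there are at least $\beta n^a$ sets $A\sub V(G)\sm Q$ of size $a$ such that both $G[A]$ and $G[A\cup Q]$ have perfect packings of $k$-cycles.
\end{lemma}

\nib{Proof.} Choose $1/a\ll1/s\ll\eps,1/k$. By Lemma \ref{sample} and the remark above, at least half of the $s$-sets $S$ induce a strong tournament for which every $v\in Q$ is mixed. For such $S$, Lemma \ref{lattice}(ii) gives an identity
$$z=z'+\sum_{v\in Q}\big((k-2)e_{x_v}+e_{y_v}\big),$$
where $z$ and $z'$ are sums of $k$-patterns. There are only boundedly many possibilities for $G[S\cup Q]$. So, by adding copies of one pattern to both $z$ and $z'$, we may assume that $z$ has sum $a$.

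Let $A$ be a $z$-copy of $S$ in the $Q$-colouring. Then $G[A]$ has a perfect packing. Each $v\in Q$ spans a $k$-cycle with $k-2$ vertices of $A_{x_v}$ and one vertex of $A_{y_v}$. Removing these cycles from $A\cup Q$ leaves a $z'$-copy, which also has a perfect packing. Now apply Lemma \ref{blow}. \qed

\medskip
For triangles there can be divisibility obstructions, which we overcome by using a bounded piece of the other cycles. An {\em $L$-patch} $P$ is one of the following:
\begin{enumerate}
\item[(a)] a union of $L$ disjoint cycles of the same length $k$, where $4\le k\le L+2$;
\item[(b)] a path on $L$ vertices that is required to start in $X$ and end in $Y$, where $X,Y\sub V(G)$ are given sets of size at least $n/4$.
\end{enumerate}

\begin{lemma}\label{abs3}
For every $\eps>0$ there are $K$ and $L$ such that the following holds when $3$ divides $a$ and $1/n\ll c\ll\beta\ll1/a\ll\eps$. Let $G$ be a $c$-complete oriented graph on $n$ vertices with $\delta^0(G)\ge(3/8+\eps)n$, let $P$ be an $L$-patch, and let $Q\sub V(G)$. In each of the following cases there are at least $\beta n^a$ sets $A\sub V(G)\sm Q$ of size $a$ that have a perfect packing of cyclic triangles and the stated further property.

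(i) If $|Q|=K$: for some non-empty $Q'\sub Q$, the set $A\cup Q'$ has a perfect packing of cyclic triangles.

(ii) If $|Q|<K$ and $|Q|\equiv|P|\pmod3$: the set $A\cup Q$ can be partitioned into a copy of $P$ and cyclic triangles.
\end{lemma}

\nib{Proof.} (i) Choose $1/s\ll\eps$, let $q=q(s)$ be given by Lemma \ref{lattice}(iii), and put $K=2qs^2$. By Lemma \ref{sample} and Markov's inequality, at least half of the $s$-sets $S$ avoid $Q$, induce a tournament of semidegree above $3s/8$, and have at least $K/2$ mixed vertices in $Q$. Some $q$ of these mixed vertices form cyclic triangles with the same edge $xy$ of $S$. Let $Q'$ be the set of these $q$ vertices. We can write $z=z'+q(e_x+e_y)$, where $z$ and $z'$ are sums of $3$-patterns. We finish as in Lemma \ref{absk}.

(ii) Now choose a new value of $s$ with $1/s\ll1/K$, let $q=q(s)$, and put $L=(q+2)s$. At least half of the $s$-sets $S$ induce a tournament of semidegree above $3s/8$, have every $v\in Q$ mixed, and in case (b) meet both $X$ and $Y$. Fix such an $S$. We use the $Q$-colouring, refined in case (b) by membership of $X$ and $Y$. Call a vector $p$ {\em useful} if every $p$-copy of $S$ is spanned by a copy of $P$. We claim that every integer vector with sum $|P|$ is congruent modulo $q$ to a useful vector.

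In case (a), take a spanning tree of the graph in Lemma \ref{lattice}(i). Allocate $q$ cycles of $P$ to each edge $uv$ of the tree, and give each of them a choice between two $k$-patterns that differ by $e_u-e_v$. Give the other cycles any fixed $k$-pattern. The vectors $e_u-e_v$ generate all integer vectors with sum $0$, so the claim follows.

In case (b), follow a Hamilton cycle of $S$ from a vertex in $X$ to a vertex in $Y$, so that every vertex is visited once or twice. Each class of a copy induces a tournament, so a path can cover any non-empty subset of a class during one visit. Hence every vector with sum $L$ and all entries at least $2$ is useful. We can choose $s-1$ entries in $\{2,\dots,q+1\}$ with the prescribed residues. The last entry is then at least $2$ and has the correct residue. This proves the claim.

Let $g=\sum_{v\in Q}(e_{x_v}+e_{y_v})$. The sum of $-g$ is $-2|Q|\equiv|P|\pmod3$, so adding a multiple of a $3$-pattern to $-g$ gives a vector with sum $|P|$. By the claim and Lemma \ref{lattice}(iii) there is a useful $p$ with $p+g\in\Lambda_3(S)$. Write $z=z'+p+g$, where $z$ and $z'$ are sums of $3$-patterns and $z$ has sum $a$. Every $z$-copy of $S$ has the required properties, and Lemma \ref{blow} completes the proof. \qed

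\begin{lemma}\label{select}
Suppose $1/n\ll\eta\ll\beta,1/a,1/K$. Given at most $n^{K+1}$ families of $a$-subsets of an $n$-set, each with at least $\beta n^a$ members, we can choose at most $\eta n$ disjoint sets from these families so as to include at least $\beta\eta n/4$ members of each family.
\end{lemma}

\nib{Proof.} Choose $\lfloor\eta n\rfloor$ independent uniformly random $a$-sets. With high probability at least $\beta\eta n/2$ of them lie in each family. With probability at least $1/2$ there are at most $\eta^2a^2n\le\beta\eta n/4$ intersecting pairs. Delete one set from each intersecting pair, and delete all sets that lie in no family. \qed

\subsection{Proof of Theorem \ref{main}}

(i) Let $K$ and $L$ be given by Lemma \ref{abs3} for $\eps/2$, and put $C=(L+2)^3$. Choose constants
$$1/n_0\ll c\ll\xi\ll\eta\ll\beta\ll1/a\ll1/M\ll\gamma\ll\eps,$$
with $a$ divisible by $M!$. Call a cycle {\em long} if its length exceeds $M$, and {\em medium} if its length lies between $4$ and $M$. Note that $\delta^0(G)\ge(1/4+\eps)n$, and that deleting cycles from $F$ does not increase $\theta$. We apply the preceding lemmas to subgraphs obtained from $G$ by deleting at most $3\gamma n$ vertices. These are $2c$-complete and have semidegree at least $\theta(F)+(\eps-3\gamma)n$.

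\medskip
\nib{Case 1.} At least $\gamma n$ vertices of $F$ lie on long cycles. Let $A$ be given by Lemma \ref{long}(ii) for the long cycles. The other cycles have at most $|G-A|-\gamma n/2$ vertices, so Lemma \ref{short} embeds them in $G-A$. By the choice of $A$, the uncovered vertices of $G$ span the long cycles.

\medskip
\nib{Case 2.} Fewer than $\gamma n$ vertices lie on long cycles, and at least $\gamma n$ lie on medium cycles. Then for some $4\le k\le M$ there are at least $\gamma n/M^2$ cycles of length $k$. Embed the long cycles by Lemma \ref{long}(i) and delete their vertices. In the remaining graph, Lemmas \ref{absk} and \ref{select} give at most $\eta n$ disjoint absorbing sets, at least $\beta\eta n/5$ of which are suitable for any given $k$-set. Let $A$ be their union.

Set aside $|A|/k+\lceil\xi n\rceil$ of the $k$-cycles of $F$, and use Lemma \ref{short} to embed all other remaining cycles outside $A$. The uncovered vertices outside $A$ can be divided into $\lceil\xi n\rceil$ sets of size $k$. We combine each of them with a different absorbing set. Each combined set and each unused absorbing set has a perfect packing of $k$-cycles. This completes a copy of $F$.

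\medskip
\nib{Case 3.} Fewer than $\gamma n$ vertices lie on long cycles, and fewer than $\gamma n$ lie on medium cycles. Then $\theta(F)\ge\frac38(1-2\gamma)n$. Embed the long and medium cycles by Lemmas \ref{long}(i) and \ref{short}. By the choice of $C$, either $L$ of them have the same length $k\le L+2$, or one of them has length at least $L+3$. In the first case remove these $L$ cycles from the embedding. In the second remove $L$ consecutive vertices of that cycle, leaving a path from some $y$ to some $x$.

Let $G'$ be induced by the vertices that are now unused, so that $\delta^0(G')\ge(3/8+\eps/2)|G'|$. We must partition $V(G')$ into cyclic triangles and a copy of an $L$-patch $P$, where in the second case $X=N^+(x)\cap V(G')$ and $Y=N^-(y)\cap V(G')$. Note that $|G'|=3t_3+|P|$.

Apply Lemma \ref{select} to all the families given by Lemma \ref{abs3} for $G'$ and $P$, and let $A$ be the union of the chosen sets. By Lemma \ref{short} we can cover all but at most $2\xi n$ vertices of $G'-A$ by disjoint cyclic triangles. As long as at least $K$ of these vertices remain uncovered, we cover at least one of them with an unused absorbing set of the kind in Lemma \ref{abs3}(i). We end with a set $Q$ of fewer than $K$ vertices, and $|Q|\equiv|P|\pmod3$. An unused set of the kind in Lemma \ref{abs3}(ii) covers $Q$ and supplies $P$. We need at most $2\xi n+1<\beta\eta n/5$ absorbing sets in all, so a suitable one is always available. The unused absorbing sets split into cyclic triangles. This completes a copy of $F$.

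\medskip
(ii) Let $n=|F|$. For $j\in\{3,4\}$ let $m$ be the largest integer with $(j+1)m<\sigma_j(F)$. Then $3m\le n$, and by (\ref{barrier}) the tournament $T_{m,n}$ does not contain $F$. Its semidegree is at least $\frac3{2(j+1)}\sigma_j(F)-3$. This deals with two of the three terms in $\theta(F)$.

For the term $n/4$, take a vertex $v$ and split the other vertices as evenly as possible into $A$ and $B$. Put tournaments that are as regular as possible on $A$ and $B$, and let $A\to v\to B$ and $A\to B$. The semidegree is at least $n/4-3$, and $v$ lies on no cycle. \qed

\section{Concluding remarks}

For general oriented graphs we do not know the analogue of Theorem \ref{main}. One might hope that semidegree $(3/8+o(1))n$, which suffices for long cycles, forces every $1$-factor without triangles. This is false for both $4$-cycles and $5$-cycles.

For $5$-cycles, take a regular tournament and replace one vertex by an independent set of slightly more than $n/5$ copies. No $5$-cycle contains two copies, so there is no perfect packing, while the semidegree is $2n/5-O(1)$.

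For $4$-cycles, take independent sets $X_i$ of size $5m$ and sets $Y_i$ of size $m$ for $i\in\mb Z_3$, and sets $A,B$ of size $6m$. Let $X=\bigcup X_i$ and $Y=\bigcup Y_i$. Put nearly regular tournaments on $A$, $B$ and $Y$, and add the edges
$$X_i\to X_{i+1}\cup Y_{i+1},\qquad Y_i\to X_{i+1},\qquad A\to X\to B\to A,\qquad B\to Y\to A.$$
Here $n=30m$ and the semidegree is $12m-O(1)$. No $4$-cycle has three vertices in $X$. So, after a few vertices are added to $X$, there is no perfect packing. We conjecture that semidegree $(2/5+o(1))n$ forces every $1$-factor without triangles.

For almost perfect packings of cyclic triangles in oriented graphs, the lower bound $4n/9$ of \cite{KS} comes from a set of more than $n/3$ vertices that meets each cyclic triangle at most once. We have not been able to prove that $4n/9$ is the threshold. However, we can show that no construction of this kind does better. The proof uses Seymour's second neighbourhood conjecture, proved in the recent preprints \cite{OAI,BCCT}: every oriented graph has a vertex $v$ such that there are at least as many vertices at distance two from $v$ as at distance one. We combine this with a minimum cut argument in the spirit of Hamidoune \cite{Ham}.

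\begin{prop}
If $G$ is an oriented graph on $n$ vertices with $\delta^0(G)\ge4n/9$, then every set $U$ of at least $n/3$ vertices contains an edge of a cyclic triangle of $G$.
\end{prop}

\nib{Proof.} Suppose not. Each vertex is non-adjacent to at most $\nu=n/9-1$ others. We work in $G[U]$, which has no cyclic triangle. By the second neighbourhood theorem, each non-empty $X\sub U$ has a vertex with no more outneighbours than non-neighbours in $X$. The same holds for inneighbours.

A {\em cut} is a partition $(R,D,I)$ of $U$ with $R,I\ne\emptyset$ and no edge from $R$ to $I$. Since $|U|>\nu+1$, some $v\in U$ has an inneighbour in $U$. Taking $I=N^-(v)$ and $R=N^+(v)\cup\{v\}$ gives a cut with $|D|\le\nu$. Choose a cut with $|D|$ minimum. By reversing all edges if necessary we may assume that $|R|\ge|I|$, so $|R|>\nu$.

Choose $x\in I$ with no more inneighbours than non-neighbours in $I$. The set $O=N^+(x)\cap R$ is non-empty. Choose $y\in O$ with no more outneighbours than non-neighbours in $O$. Let $D^\pm=D\cap N^\pm(x)\cap N^\pm(y)$.

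Move $D^-$ to $I$, and move the inneighbours of $D^-$ in $R$ to $D$. This gives another cut, as $y$ stays in $R$. So at least $|D^-|$ vertices of $R$ send an edge to $D^-$. These are non-neighbours of $x$ outside $N^+(y)$. Similarly, at least $|D^+|$ vertices of $I$ receive an edge from $D^+$, and these are non-neighbours of $y$. Every inneighbour of $x$ outside $I\cup D^-$ is a non-neighbour of $y$ in $D$. Every outneighbour of $y$ outside $O\cup D^+$ is a non-neighbour of $x$ in $N^+(y)$.

We have counted no non-neighbour of $x$ twice, and no non-neighbour of $y$ twice. Hence $|N^-(x)\cap U|+|N^+(y)\cap U|\le2\nu$. Since $8n/9-2\nu>n-|U|$, some vertex of $G$ outside $U$ forms a cyclic triangle with the edge $xy$, a contradiction. \qed

\medskip
Finally, it would be interesting to know whether the error term $\eps n$ in Theorem \ref{main}(i) can be replaced by a constant when $G$ is a tournament.

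\begin{thebibliography}{99}
\bibitem{A} S. Abbasi, {\em The solution of the El-Zahar problem}, PhD thesis, Rutgers University, 1998.
\bibitem{AB} M. Aigner and S. Brandt, Embedding arbitrary graphs of maximum degree two, {\em J. London Math. Soc.} 48 (1993), 39--51.
\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, {\em J. Combin. Theory Ser. A} 119 (2012), 1200--1215.
\bibitem{BBT} J. Bang-Jensen, S. Bessy and S. Thomass\'e, Disjoint 3-cycles in tournaments: a proof of the Bermond--Thomassen conjecture for tournaments, {\em J. Graph Theory} 75 (2014), 284--302.
\bibitem{BCCT} R. Bourneuf, P. Charbit, S. Coulomb and S. Thomass\'e, A short proof of Seymour's Second Neighborhood Conjecture, arXiv:2611.32872.
\bibitem{CLWZ} M. Chen, W. Lu, Y. Wang and Z. Zhang, Tur\'an-type and tiling problems in oriented graphs, arXiv:2603.21971.
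\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, {\em Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.
\bibitem{E} M. H. El-Zahar, On circuits in graphs, {\em Discrete Math.} 50 (1984), 227--230.
\bibitem{ES} P. Erd\H os and M. Simonovits, Supersaturated graphs and hypergraphs, {\em Combinatorica} 3 (1983), 181--192.
\bibitem{Ham} Y. O. Hamidoune, An application of connectivity theory in graphs to factorizations of elements in groups, {\em European J. Combin.} 2 (1981), 349--355.
\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, {\em Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, 2000.
\bibitem{K} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\em Random Structures Algorithms} 8 (1996), 149--157.
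\bibitem{KKO} P. Keevash, D. K\"uhn and D. Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, {\em J. London Math. Soc.} 79 (2009), 144--166.
\bibitem{KS} P. Keevash and B. Sudakov, Triangle packings and 1-factors in oriented graphs, {\em J. Combin. Theory Ser. B} 99 (2009), 709--727.
\bibitem{La} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
\bibitem{LM} L. Li and T. Molla, Cyclic triangle factors in regular tournaments, {\em Electron. J. Combin.} 26 (2019), P4.24.
\bibitem{Lo} A. Lo, From finding a spanning subgraph $H$ to an $H$-factor, arXiv:2509.18832.
\bibitem{M} J. W. Moon, On subtournaments of a tournament, {\em Canad. Math. Bull.} 9 (1966), 297--301.
\bibitem{OAI} OpenAI, A proof of Seymour's second-neighborhood conjecture, preprint, 2026.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, {\em Combin. Probab. Comput.} 15 (2006), 229--251.
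\bibitem{WYZ} Z. Wang, J. Yan and J. Zhang, Cycle-factors in oriented graphs, {\em J. Graph Theory} 106 (2024), 947--975.
\end{thebibliography}

\end{document}
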